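\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}

\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[A short construction of the intersection homology $D$--module]
{A short construction of the intersection homology $D$--module in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{D-modules, unit F-modules, local cohomology, tight closure}
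\subjclass[2020]{14B15, 13N10, 13A35}

\begin{abstract}
Let $Y$ be an irreducible subvariety of codimension $c$ in a smooth variety $X$
of positive characteristic. Blickle proved that $\Hh^c_Y(\Oo_X)$ has exactly one
simple $\Dd_X$--submodule, and he described it by means of tight closure. We give
a short proof of both statements and of the resulting simplicity criterion.
Locally the submodule is generated by $f^3\omega_Y$ for a suitable function $f$,
and its properties follow from one elementary inclusion. No finite length
theorem, no form of Kashiwara's equivalence and no result of tight closure theory
is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety and let $Y\subseteq X$ be closed and irreducible of
codimension $c$. Over the complex numbers, Brylinski and Kashiwara \cite{BK}
identified the $\Dd_X$--module belonging to the intersection homology complex of
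$Y$ as the only simple submodule $\Ll(Y,X)$ of $\Hh^c_Y(\Oo_X)$. Blickle
\cite{Thesis,Bli} found that such a submodule also exists in characteristic
$p>0$, and that it is governed by tight closure. The purpose of this paper is to
prove his theorems directly. The first one is \cite[Theorem 4.1]{Bli}.

\begin{theorem*}[Blickle]
Let $X$ be irreducible, smooth and essentially of finite type over a field of
characteristic $p>0$, and let $Y\subseteq X$ be closed and irreducible of
codimension $c$. There is exactly one simple $\Dd_X$--submodule $\Ll(Y,X)$ of
$\Hh^c_Y(\Oo_X)$. For every $e\geq1$ it is also the only simple unit
$\Oo_X[F^e]$--submodule. Away from the singular points of $Y$ it is all of
$\Hh^c_Y(\Oo_X)$.
\end{theorem*}

Here is the argument in outline, for $X=\Spec R$ and $Y=\Spec A$ with $A=R/I$.
The elements of $H^c_I(R)$ killed by $I$ form the canonical module $\omega$ of
$A$. For a submodule $M\subseteq\omega$, let $C(M)$ be the smallest submodule
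whose Frobenius pullback contains $M$. Choose $f\notin I$ with $A_f$ regular and
$f\omega\subseteq C(\omega)$. A monomial calculation at the regular points shows
that every nonzero $D_R$--submodule contains some $f^t\omega$. On the other hand,
for $t\geq3$,
\[
 f^t\omega\subseteq f^{t-1}C(\omega)=C(f^{p(t-1)}\omega)\subseteq C(f^{t+1}\omega).
\]
Since $\omega$ is noetherian, it follows that $C^e(f^t\omega)$ is eventually
equal to a module $\tau$ which does not depend on $t$. By Frobenius descent,
$D_Rf^t\omega$ does not depend on $t$ either. So $D_Rf^3\omega$ lies in every
nonzero $D_R$--submodule.

The same module $\tau$ yields the local description of $\Ll$, which is the
principal aim of \cite{Bli}; see Theorems 4.4, 4.6 and 4.9 there.

\begin{theorem*}[Blickle]
Let $(R,m)$ be an $F$--finite regular local ring, and let $A=R/I$ be a domain of
dimension $d$ and codimension $c$. Write $\Ll(A,R)$ for the simple
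$D_R$--submodule of $H^c_I(R)$, and $0^*$ for the tight closure of zero in
$H^d_m(A)$.
\begin{enumerate}
\item The minimal root of $\Ll(A,R)$ is the parameter test module of $A$.
\item $\wh R\otimes\Ll(A,R)=\Ll(\wh A,\wh R)$ is the unit module dual to
$H^d_m(A)/0^*$. If $A$ is normal, this is the only simple $A[F^e]$--quotient of
$H^d_m(A)$.
\item $H^c_I(R)$ is $D_R$--simple exactly when a power of Frobenius kills $0^*$.
This is the case if $A$ is Cohen--Macaulay and $F$--rational.
\end{enumerate}
\end{theorem*}

In \cite{Bli}, existence is deduced from Lyubeznik's finite length theorem
\cite{Lyu} and Kashiwara's equivalence. The local description is a separate
argument. It uses the existence of test elements, Smith's theorem that $0^*$ is
the largest proper Frobenius stable submodule \cite{Smi93}, Lyubeznik's results
on his duality functor, and the existence and descent of minimal roots. Later
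work placed these results in wider theories: intermediate extensions of unit
$F$--crystals \cite{EK}, Cartier crystals \cite{BB}, and perverse
$\mathbb{F}_p$--sheaves \cite{BBLSZ}. Those rest on a finite length theorem or on
a Riemann--Hilbert correspondence.

None of this is needed below. Besides basic facts on local cohomology, including
local duality, we use two theorems of Kunz: the Frobenius of a regular ring is
flat \cite{Kun69}, and $F$--finite rings are excellent \cite{Kun76}. The only
chain condition is that $\omega$ is a noetherian $R$--module. The minimal root
and Smith's theorem, for the rings considered here, come out of the construction.

The individual devices are known. Lemma \ref{lem.regular} is a calculation of
Fedder's type \cite{Fed}. Lemma \ref{lem.descent} is Frobenius descent in the
form used for ideals by \`Alvarez-Montaner, Blickle and Lyubeznik \cite{ABL}.
Lemma \ref{lem.dual} is the familiar duality between Frobenius and the Cartier
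operator, cf.\ \cite[Section 4]{Lyu}. Lowering the exponent of $f$ goes back to
the construction of test elements by Hochster and Huneke \cite{HH}, and is
standard in the theory of test modules \cite{Bli13}. For minimal roots in general
see \cite{Bli08}. The closest work we know is that of Blickle and St\"abler
\cite[Section 4]{BS}, who obtain test modules from ascending chains like ours and
relate them to differential operators of finite level. Our contribution is to
show that these devices, applied directly to submodules of $H^c_I(R)$, prove both
theorems at once.

The characteristic zero case, which \cite{Bli} also recovers, is recalled in
Remark \ref{rem.zero}; we claim no simplification there. We do not treat the
variant \cite[Theorem 4.3]{Bli} on unit modules over arbitrary regular local
rings that are not $F$--finite.

Section 2 contains the three lemmas needed for existence, and Section 3 the one
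further lemma needed for tight closure. The theorems are proved in Section 4.

\section{Background on Frobenius and differential operators}

Rings are noetherian of characteristic $p>0$, and $q$ stands for $p^e$. We fix a
regular domain $R$ and a proper radical ideal $I$ whose minimal primes
$P_1,\dots,P_s$ all have height $c$. Put
\[
 A=R/I,\qquad S=R\smallsetminus\textstyle\bigcup_iP_i,\qquad
 H=H^c_I(R),\qquad \omega=(0:_HI).
\]
We allow $s>1$ because a prime ideal need not stay prime under completion. A
submodule means an $R$--submodule unless we say otherwise. In Sections
\ref{sec.can} and \ref{sec.frob} the ring $R$ need not be $F$--finite.

\subsection{The canonical module}\label{sec.can}
The $j$th term $E^j$ of the minimal injective resolution of $R$ is the sum of the
injective hulls $E(R/Q)$ over the primes $Q$ of height $j$
\cite[Theorem 18.8]{Mat}. It has no $I$--torsion for $j<c$, so
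\[
 H=\ker\Big(\bigoplus_iE(R/P_i)\longrightarrow E^{c+1}\Big).
\]
For the same reason $(0:_HJ)=\Ext^c_R(R/J,R)$ whenever $\sqrt J=I$. In particular
$\omega=\Ext^c_R(A,R)$ is the canonical module of $A$, and it is finitely
generated. Likewise $H_i=H\cap E(R/P_i)$ is the nonzero module $H^c_{P_i}(R)$.

Call a submodule of $H$ \emph{dense} if it contains $g\omega$ for some $g\in S$.

\begin{lem}\label{lem.dense}
A submodule $M\subseteq H$ is dense if and only if $M\cap H_i\neq0$ for all $i$.
In particular, if $I$ is prime, dense means nonzero.
\end{lem}
\begin{proof}
The annihilator of $I$ in $E(R/P_i)$ is the fraction field $K_i$ of $R/P_i$,
which is an essential submodule. Thus $\omega\subseteq\bigoplus K_i$ and
$\omega\cap H_i\neq0$. As $S$ acts injectively on $H$, a dense submodule meets
each $H_i$. Conversely, if $M$ meets each $H_i$, it meets each $K_i$. Then
$S^{-1}M\supseteq\bigoplus K_i\supseteq\omega$, and we clear denominators in a
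finite set of generators of $\omega$.
\end{proof}

\subsection{The Frobenius action}\label{sec.frob}
The $p$th power map on the \v{C}ech complex induces $F\colon H\to H$. For a
submodule $M$ we write $F^e(M)$ for the submodule \emph{generated} by the
$F^e(u)$ with $u\in M$. The Frobenius of $R$ is faithfully flat, and flat base
change gives an isomorphism
\[
 F^{e*}H\longrightarrow H,\qquad r\otimes u\longmapsto rF^e(u),
\]
which identifies $F^{e*}M$ with $F^e(M)$. Hence $M\mapsto F^e(M)$ preserves and
reflects inclusions, and it commutes with sums, finite intersections and
localization. Flatness also gives $F^e(\omega)=(0:_HI^{[q]})$, so that
\begin{equation}\label{eq.union}
 \omega\subseteq F(\omega)\subseteq F^2(\omega)\subseteq\cdots,
 \qquad \bigcup_eF^e(\omega)=H.
\end{equation}
A submodule $N$ is a \emph{unit $R[F^e]$--submodule} if $F^e(N)=N$. A \emph{root}
of $N$ is a finitely generated submodule $M$ with $M\subseteq F^e(M)$ and
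$\bigcup_jF^{ej}(M)=N$.

\begin{lem}\label{lem.regular}
Let $Q\supseteq I$ be a prime such that $A_Q$ is regular. Let $M\subseteq\omega$
and $g\in R$ satisfy $g\omega\subseteq F^e(M)$. If the image of $g$ in $A_Q$ is
not in $Q^{[q]}A_Q$, then $M_Q=\omega_Q$.
\end{lem}

The last hypothesis always holds for $g=1$. For fixed $g\in S$ it holds for
$e\gg0$, by Krull's intersection theorem.

\begin{proof}
Localize at $Q$. Choose a regular system of parameters $x_1,\dots,x_n$ with
$I=(x_1,\dots,x_c)$, and put $x=x_1\cdots x_c$. The \v{C}ech class $[1/x]$
generates $\omega$, and $F^e[1/x]=[1/x^q]$ has annihilator $I^{[q]}$. Suppose
$M\neq\omega$. Then $M\subseteq Q\omega$, and therefore
\[
 gx^{q-1}[1/x^q]=g[1/x]\in F^e(Q\omega)=Q^{[q]}[1/x^q].
\]
This gives $g\in(Q^{[q]}:x^{q-1})=I+Q^{[q]}$, contrary to the hypothesis.
\end{proof}

\subsection{Frobenius descent}
From here on $R$ is $F$--finite, except in one step of the proof of Theorem
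\ref{thm.global}. Its ring of differential operators $D_R$ is then the increasing
union of the rings $D_e=\End_{R^q}(R)$, see \cite[Section 1]{BS}. It acts on $H$
through the \v{C}ech complex. On each localization of $R$ an operator
$\delta\in D_e$ is linear over the $q$th powers, whence
\begin{equation}\label{eq.action}
 \delta\big(rF^e(u)\big)=\delta(r)F^e(u)\qquad(r\in R,\ u\in H).
\end{equation}
In particular every submodule of the form $F^e(M)$ is $D_e$--stable.

\begin{lem}\label{lem.descent}
There is an inclusion preserving operation $C$ on the submodules of $H$ whose
iterates $C^e$ satisfy the following, for all submodules $M,M'$ and all $a\in R$.
\begin{enumerate}
\item[(a)] $D_eM=F^e(C^e(M))$.
\item[(b)] $C^e(M)\subseteq M'$ if and only if $M\subseteq F^e(M')$.
\item[(c)] $C(a^pM)=aC(M)$, and $C(\omega)\subseteq\omega$.
\end{enumerate}
If $R$ is local, then $C(\wh R\otimes M)=\wh R\otimes C(M)$ in
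$\wh R\otimes H=H^c_{I\wh R}(\wh R)$.
\end{lem}
\begin{proof}
As $R$ is finitely generated and projective over $R^q$, there are finitely many
$r_i\in R$ and $\varphi_i\in\Hom_{R^q}(R,R^q)\subseteq D_e$ with
$\sum r_i\varphi_i=1$. Any $u\in H$ can be written as $\sum_ja_jF^e(v_j)$. Put
$u_i=\sum_j\varphi_i(a_j)^{1/q}v_j$. By \eqref{eq.action},
\begin{equation}\label{eq.components}
 \varphi_i(u)=F^e(u_i)\qquad\text{and}\qquad u=\sum_ir_iF^e(u_i).
\end{equation}
Let $C_e(M)$ be generated by the $u_i$, as $u$ runs through a set of generators
of $M$. Then $M\subseteq F^e(C_e(M))\subseteq D_eM$. The middle term is
$D_e$--stable, so it equals $D_eM$. Consequently
\[
 M\subseteq F^e(M')\iff F^e(C_e(M))\subseteq F^e(M')\iff C_e(M)\subseteq M'.
\]
This characterizes $C_e(M)$. It shows that $C_e$ is independent of the choices,
preserves inclusions, and is the $e$th iterate of $C=C_1$. We have proved (a)
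and (b).

Since $a^p$ commutes with $D_1$, we get $F(C(a^pM))=a^pD_1M=F(aC(M))$, which is
the first part of (c). The second follows from (b) and \eqref{eq.union}. Finally,
if $R$ is local then $\wh R=R\otimes_{R^p}\wh R^{\,p}$. The same $r_i$, the
extensions of the $\varphi_i$, and the same generators $u$ therefore compute
$C(\wh R\otimes M)$.
\end{proof}

\section{Brief review of tight closure and duality}\label{sec.tc}

In this section $(R,m)$ is local of dimension $n$. Put $d=n-c$, $V=H^d_m(A)$ and
$E=H^n_m(R)$. Both modules carry a natural Frobenius action $F$. The
\emph{tight closure of zero} in $V$ is
\[
 0^*=\{\eta\in V \mid \text{there is $g\in S$ with $gF^e(\eta)=0$ for all $e\gg0$}\}.
\]

\subsection{Local duality}
For a finitely generated module $B$, a class $u\in\Ext^c_R(B,R)$ induces a map
$H^d_m(B)\to E$, written $\eta\mapsto\langle u,\eta\rangle$. This Yoneda pairing
is natural in $B$ and commutes with flat base change. Local duality
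\cite[Theorem 6.3]{Har} says that it identifies $V$ with $\Hom_R(\omega,E)$.

For $M\subseteq\omega$ let $M^\perp\subseteq V$ be its annihilator. Then
$(g\omega)^\perp=(0:_Vg)$. Since $E$ is the injective hull of $R/m$, we have
$\Ann_\omega(M^\perp)=M$. If $R$ is complete, every submodule of $V$ has the form
$M^\perp$, and $M$ is the Matlis dual of $V/M^\perp$. The \emph{parameter test
module} of $A$ is by definition $\Ann_\omega0^*$.

\begin{lem}\label{lem.dual}
If $u=\sum r_iF(u_i)$ with $u,u_i\in\omega$, then
\begin{equation}\label{eq.pairing}
 \langle u,F(\eta)\rangle=\sum r_iF(\langle u_i,\eta\rangle)\qquad(\eta\in V).
\end{equation}
Moreover $C^e(M)^\perp=\{\eta\in V\mid F^e(\eta)\in M^\perp\}$ for every
$M\subseteq\omega$.
\end{lem}
\begin{proof}
Let $\pi\colon F^*A=R/I^{[p]}\to A$ be the projection. The induced map
$\pi_*\colon F^*V=H^d_m(F^*A)\to V$ sends $1\otimes\eta$ to $F(\eta)$. The
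induced map $\pi^*$ on $\Ext^c_R(-,R)$ is the inclusion
$(0:_HI)\subseteq(0:_HI^{[p]})$. As the natural map from $\Ext$ to local
cohomology commutes with flat base change, $\pi^*u=\sum r_i\otimes u_i$ in
$\Ext^c_R(F^*A,R)=F^*\omega$. Thus
\[
 \langle u,F(\eta)\rangle=\langle u,\pi_*(1\otimes\eta)\rangle
 =\langle\pi^*u,1\otimes\eta\rangle=\sum r_iF(\langle u_i,\eta\rangle).
\]

For the second claim it suffices to treat $e=1$. In \eqref{eq.components} take
the $r_i$ to be a basis of $R$ over $R^p$ and the $\varphi_i$ to be the dual
basis. For $u\in M$ the $u_i$ lie in $\omega$, and together they generate $C(M)$.
Section 2, applied to the ideal $m$, shows that $F$ is injective on $E$ and that
$\varphi_j$ sends the right side of \eqref{eq.pairing} to
$F(\langle u_j,\eta\rangle)$. Hence $\langle u,F(\eta)\rangle=0$ if and only if
$\langle u_j,\eta\rangle=0$ for all $j$.
\end{proof}

\subsection{The dual unit module}
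Let $R$ be complete and let $W$ be an artinian module with a Frobenius action.
The Matlis dual of $F^*W\to W$ is a map $W^\vee\to F^*(W^\vee)$. The unit module
\emph{dual} to $W$, denoted $\Dd(W)$ in \cite{Bli}, is
\[
 \DD(W)=\varinjlim\big(W^\vee\to F^*(W^\vee)\to F^{2*}(W^\vee)\to\cdots\big).
\]
We need only this definition. Formula \eqref{eq.pairing} says that for $W=V$ the
first arrow is the inclusion $\omega\subseteq F(\omega)$. If $M^\perp$ is
$F$--stable, the arrow for $V/M^\perp$ is its restriction to $M$, so
\begin{equation}\label{eq.DD}
 \DD(V/M^\perp)=\bigcup_eF^e(M)\subseteq H.
\end{equation}

\section{The intersection homology module}

We fix an element $f\in S$ such that
\begin{equation}\label{eq.f}
 A_f\text{ is regular}\qquad\text{and}\qquad f\omega\subseteq C(\omega).
\end{equation}
Such elements exist. Since $A$ is reduced and excellent, $A_f$ is regular for
some $f\in S$. Lemma \ref{lem.regular} with $g=1$, $e=1$ and $M=C(\omega)$ gives
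$C(\omega)_f=\omega_f$, so a power of $f$ satisfies both conditions.

\begin{theorem}\label{thm.main}
Let $R$ be regular and $F$--finite. The modules $C^e(f^3\omega)$ increase with
$e$ to a module $\tau\subseteq\omega$ with $C(\tau)=\tau$, and
\[
 \Ll(A,R):=D_Rf^3\omega=\bigcup_eF^e(\tau)
\]
is the smallest dense $D_R$--submodule of $H$. It agrees with $H$ at every
regular point of $A$. For each $e\geq1$ it is also the smallest dense unit
$R[F^e]$--submodule, and $\tau$ is its smallest root.

In particular, if $I$ is prime, $\Ll(A,R)$ is the only simple $D_R$--submodule
and the only simple unit $R[F^e]$--submodule of $H$.
\end{theorem}
\begin{proof}
For $t\geq3$ we have $p(t-1)\geq t+1$, and therefore
\begin{equation}\label{eq.key}
 f^t\omega\subseteq f^{t-1}C(\omega)=C(f^{p(t-1)}\omega)\subseteq C(f^{t+1}\omega).
\end{equation}
In particular $f^3\omega\subseteq C(f^3\omega)$. So the $C^e(f^3\omega)$ form an
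ascending chain in the noetherian module $\omega$. Its final value $\tau$
satisfies $C(\tau)=\tau$, and hence $\tau\subseteq F(\tau)$. Iterating
\eqref{eq.key} gives $f^3\omega\subseteq C^{t-3}(f^t\omega)$, so that
\[
 \tau=C^{e-t+3}(f^3\omega)\subseteq C^e(f^t\omega)\subseteq C^e(f^3\omega)=\tau
 \qquad(e\gg0).
\]
By Lemma \ref{lem.descent}(a), $D_ef^t\omega=F^e(\tau)$ for $e\gg0$. Thus
$D_Rf^t\omega=\bigcup_eF^e(\tau)$ for every $t\geq3$. Call this dense submodule
$\Ll$.

Let $N$ be any dense $D_R$--submodule, say $g\omega\subseteq N$ with $g\in S$.
Suppose that $A_Q$ is regular. Lemma \ref{lem.regular} with $M=C^e(g\omega)$
gives
\[
 N_Q\supseteq(D_eg\omega)_Q=F^e(C^e(g\omega))_Q=F^e(\omega)_Q\qquad(e\gg0).
\]
Hence $N_Q=H_Q$ by \eqref{eq.union}; this applies in particular to $N=\Ll$. It
follows that $N_f=H_f$. So $f^t\omega\subseteq N$ for some $t\geq3$, and
$\Ll=D_Rf^t\omega\subseteq N$.

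The formula $\Ll=\bigcup F^e(\tau)$ shows that $F(\Ll)=\Ll$ and that $\tau$ is a
root for every $e$. A unit $R[F^e]$--submodule $N$ equals $F^{ej}(N)$ for all
$j$, so it is a $D_R$--submodule, and it contains $\Ll$ if it is dense. If $M$ is
any root of $\Ll$, then $\tau\subseteq F^{ej}(M)$ for some $j$, and so
$\tau=C^{ej}(\tau)\subseteq M$. The last assertion follows from Lemma
\ref{lem.dense}.
\end{proof}

\begin{cor}
The simple $D_R$--submodules of $H$ are the $\Ll(R/P_i,R)$, and $\Ll(A,R)$ is
their direct sum.
\end{cor}
\begin{proof}
A nonzero $D_R$--submodule contains an element with prime annihilator. So it
meets some $H_i$, and then it contains $\Ll(R/P_i,R)$. The module $\Ll(A,R)$
meets every $H_i$, so it contains $\bigoplus_i\Ll(R/P_i,R)$. This sum is dense by
Lemma \ref{lem.dense}, which forces equality.
\end{proof}

We now pass to schemes, where submodules are understood to be quasi-coherent. The
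ground field is allowed to be imperfect.

\begin{theorem}\label{thm.global}
Let $X$ be irreducible, smooth and essentially of finite type over a field $k$ of
characteristic $p$, and let $\Dd_X$ be its sheaf of $k$--linear differential
operators. Let $Y\subseteq X$ be closed and irreducible of codimension $c$. Then
$\Hh^c_Y(\Oo_X)$ has a smallest nonzero $\Dd_X$--submodule $\Ll(Y,X)$. It is also
the smallest nonzero unit $\Oo_X[F^e]$--submodule for each $e\geq1$, and it
agrees with $\Hh^c_Y(\Oo_X)$ at all regular points of $Y$.
\end{theorem}
\begin{proof}
We may take $Y$ reduced. First let $X=\Spec R$ and $Y=\Spec R/I$. For perfect $k$
the statement is Theorem \ref{thm.main}.

In general let $k'$ be the perfect closure of $k$ and $R'=k'\otimes_kR$. Then
$R'$ is regular and $F$--finite, $\sqrt{IR'}$ is a prime of height $c$, and
$D_{R'}=k'\otimes_kD_{R/k}$. Theorem \ref{thm.main} provides
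$\Ll'=\bigcup F^e(\tau')$ inside $k'\otimes_kH$. A high power of $F$ sends the
finitely many generators of $\tau'$ into $H$. Thus $\Ll'$ is generated by
elements of $H$, that is, $\Ll'=k'\otimes_k\Ll$ with $\Ll=\Ll'\cap H$. The
operation $N\mapsto k'\otimes_kN$ commutes with $F$ and reflects inclusions. So
$\Ll$ is a nonzero unit $D_{R/k}$--submodule, and it lies in every nonzero
submodule which is $D_{R/k}$--stable or unit. For $M=\Ll\cap\omega$ and a
suitable $g\in S$ we have
\[
 g\omega\subseteq M\subseteq F^e(\Ll)\cap F^e(\omega)=F^e(M)\qquad\text{for all }e.
\]
At a regular point $Q$ of $Y$, Lemma \ref{lem.regular} gives
$\omega_Q\subseteq\Ll_Q$. Then $\Ll_Q=H_Q$ by \eqref{eq.union}.

It remains to glue. For $h\notin I$ we have $H\subseteq H_h$, and a nonzero
$D$--submodule of $H_h$ meets $H$ in a nonzero $D$--submodule. So $\Ll_h$ is the
smallest nonzero $D$--submodule of $H_h$, and the local modules define a sheaf
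$\Ll(Y,X)$. A nonzero submodule of $\Hh^c_Y(\Oo_X)$ is nonzero at the generic
point of $Y$, hence on every affine open set meeting $Y$. All assertions
therefore follow from the affine case.
\end{proof}

\subsection{Local description of $\Ll(A,R)$}
We return to the notation of Section \ref{sec.tc}.

\begin{theorem}\label{thm.local}
Let $(R,m)$ be regular, local and $F$--finite, and let $A=R/I$ be reduced and
equidimensional.
\begin{enumerate}
\item We have $0^*=\tau^\perp$. Hence the minimal root $\tau$ of $\Ll(A,R)$ is
the parameter test module of $A$.
\item The formation of $\tau$ commutes with completion, and
\[
 \wh R\otimes\Ll(A,R)=\Ll(\wh A,\wh R)=\DD(H^d_m(A)/0^*).
\]
\item If $\wh A$ is a domain, for example if $A$ is normal, then $0^*$ is the
largest proper $A[F^e]$--submodule of $H^d_m(A)$ for each $e\geq1$. Thus
$H^d_m(A)/0^*$ is the only simple $A[F^e]$--quotient.
\end{enumerate}
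\end{theorem}
\begin{proof}
Let $g\in S$. By Theorem \ref{thm.main} the finitely generated module $\tau$ lies
in $D_Rg\omega$. So it lies in $D_eg\omega=F^e(C^e(g\omega))$ for $e\gg0$, and
then $\tau=C^e(\tau)\subseteq C^e(g\omega)$. For $g=f^3$ this is an equality.
Lemma \ref{lem.dual} gives $C^e(g\omega)^\perp=\ker(gF^e)$, so on $V$ we have
\begin{equation}\label{eq.ker}
 \ker(gF^e)\subseteq\tau^\perp=\ker(f^3F^e)\qquad(e\gg0).
\end{equation}
The inclusion shows $0^*\subseteq\tau^\perp$, and the equality shows the reverse.
This proves (1). Since $C(\tau)=\tau\neq0$, Lemma \ref{lem.dual} also shows that
$0^*$ is a proper $F$--stable submodule.

By excellence $\wh A$ is reduced and $\wh A_f$ is regular. By flatness the
minimal primes of $I\wh R$ have height $c$ and do not contain $f$. As $H$,
$\omega$ and $C$ commute with completion, $f$ satisfies \eqref{eq.f} for $\wh A$
as well. The formulas of Theorem \ref{thm.main} now show that $\tau$ and $\Ll$
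commute with completion. The module $V$ does not change, and
$(\wh R\otimes\tau)^\perp=\tau^\perp=0^*$. So \eqref{eq.DD} finishes the proof
of (2).

If $A$ is normal, then $\wh A$ is a normal domain, again by excellence. As $V$
has the same submodules over $A$ and over $\wh A$, we may assume in (3) that $R$
is complete and $I$ is prime. A proper $A[F^e]$--submodule of $V$ has the form
$M^\perp$ with $M\neq0$. By Lemma \ref{lem.dense}, $M$ contains $g\omega$ for
some $g\in S$, so $g$ kills $M^\perp$. Being $F^e$--stable, $M^\perp$ lies in
$\ker(gF^{ej})$ for all $j$. By \eqref{eq.ker} it lies in $0^*$.
\end{proof}

\begin{remk}
The displayed formula in (2) also holds if $A$ has a nonzero nilradical
$\mathfrak n$, since neither side changes on passing to $A/\mathfrak n$. For
$\Ll\subseteq H$ this is a matter of definition. On the other side,
$H^d_m(A/\mathfrak n)=V/\mathfrak nV$ and a power of $F$ kills $\mathfrak nV$. So
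$0^*$ is the preimage of the tight closure of zero in $V/\mathfrak nV$.
\end{remk}

\subsection{Simplicity of $H^c_I(R)$}
Recall that $z\in A$ lies in the tight closure $J^*$ of an ideal $J$ if there is
$g\in S$ with $gz^q\in J^{[q]}$ for $q\gg0$. The local ring $A$ is
\emph{$F$--rational} if $J^*=J$ whenever $J$ is generated by a system of
parameters.

\begin{theorem}
Let $(R,m)$ be regular, local and $F$--finite, and let $A=R/I$ be a domain. Then
$H^c_I(R)$ is $D_R$--simple if and only if $F^e(0^*)=0$ for some $e$.
\end{theorem}
\begin{proof}
Simplicity means $\Ll(A,R)=H$. By \eqref{eq.union} and Theorem \ref{thm.main}
this holds exactly when $\omega\subseteq F^e(\tau)$ for some $e$. Lemmas
\ref{lem.descent} and \ref{lem.dual} and Theorem \ref{thm.local} give
\[
 \omega\subseteq F^e(\tau)\iff C^e(\omega)\subseteq\tau\iff 0^*\subseteq\ker F^e.
 \qedhere
\]
\end{proof}

\begin{cor}
Suppose in addition that $A$ is Cohen--Macaulay. If $A$ is $F$--rational, then
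$H^c_I(R)$ is $D_R$--simple. The converse holds if $F$ is injective on
$H^d_m(A)$.
\end{cor}
\begin{proof}
Every element of $V$ is a class $\eta=[z/(y_1\cdots y_d)]$ for some system of
parameters $y_1,\dots,y_d$. Let $J=(y_1,\dots,y_d)$. Since $A$ is
Cohen--Macaulay, $gF^e(\eta)=0$ if and only if $gz^q\in J^{[q]}$. Thus $\eta=0$
means $z\in J$, and $\eta\in0^*$ means $z\in J^*$. So $A$ is $F$--rational if and
only if $0^*=0$, and the theorem applies.
\end{proof}

\begin{remk}\label{rem.zero}
For completeness we recall from \cite{Bli} why the $\Dd_X$--module statements of
Theorem \ref{thm.global} hold in characteristic zero. There $\Hh^c_Y(\Oo_X)$ is
holonomic, hence of finite length, and by Kashiwara's equivalence it is simple
off the singular locus of $Y$; see \cite{Bor}. So it has a simple submodule.
Lemma \ref{lem.dense} holds in any characteristic. It shows that this submodule
meets every nonzero submodule and is nonzero on the smooth locus, which gives
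both assertions. In characteristic $p$ the appeal to holonomicity is replaced by
the inclusion \eqref{eq.key}. Like Bernstein's functional equation, it lowers the
exponent of $f$ by one.
\end{remk}

\begin{thebibliography}{BBLSZ23}

\bibitem[ABL05]{ABL}
J.~\`Alvarez-Montaner, M.~Blickle, and G.~Lyubeznik, \emph{Generators of
$D$-modules in positive characteristic}, Math. Res. Lett. \textbf{12} (2005),
459--473.

\bibitem[BB11]{BB}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine
Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[BBLSZ23]{BBLSZ}
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K. Singh, and W.~Zhang,
\emph{Applications of perverse sheaves in commutative algebra},
arXiv:2308.03155.

\bibitem[BK81]{BK}
J.-L. Brylinski and M.~Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic
systems}, Invent. Math. \textbf{64} (1981), 387--410.

\bibitem[Bli01]{Thesis}
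M.~Blickle, \emph{The intersection homology $D$--module in finite
characteristic}, Ph.D. thesis, University of Michigan, 2001, arXiv:math/0110244.

\bibitem[Bli04]{Bli}
M.~Blickle, \emph{The intersection homology $D$--module in finite
characteristic}, Math. Ann. \textbf{328} (2004), 425--450, arXiv:math/0210145.

\bibitem[Bli08]{Bli08}
M.~Blickle, \emph{Minimal $\gamma$-sheaves}, Algebra Number Theory \textbf{2}
(2008), 347--368.

\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic
Geom. \textbf{22} (2013), 49--83.

\bibitem[Bor87]{Bor}
A.~Borel et al., \emph{Algebraic $D$-modules}, Academic Press, Boston, 1987.

\bibitem[BS16]{BS}
M.~Blickle and A.~St\"abler, \emph{Bernstein--Sato polynomials and test modules
in positive characteristic}, Nagoya Math. J. \textbf{222} (2016), 74--99,
arXiv:1402.1333.

\bibitem[EK04]{EK}
M.~Emerton and M.~Kisin, \emph{An introduction to the Riemann--Hilbert
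correspondence for unit $F$-crystals}, Geometric aspects of Dwork theory, de
Gruyter, Berlin, 2004, pp.~677--700.

\bibitem[Fed83]{Fed}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc.
\textbf{278} (1983), 461--480.

\bibitem[Har67]{Har}
R.~Hartshorne, \emph{Local cohomology}, Lecture Notes in Math., vol.~41,
Springer, Berlin, 1967.

\bibitem[HH89]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em.
Soc. Math. France (N.S.) \textbf{38} (1989), 119--133.

\bibitem[Kun69]{Kun69}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$},
Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Kun76]{Kun76}
E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math.
\textbf{98} (1976), 999--1013.

\bibitem[Lyu97]{Lyu}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules
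in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press,
Cambridge, 1986.

\bibitem[Smi93]{Smi93}
K.~E. Smith, \emph{Tight closure of parameter ideals and $F$-rationality}, Ph.D.
thesis, University of Michigan, 1993.

\end{thebibliography}
\end{document}
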